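\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{Theoremintro}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\htt}{\mathrm{ht}}
\newcommand{\dpt}{\mathrm{dp}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\title{Failure of Kazhdan-Lusztig positivity for affinized Weyl semigroups of indefinite type}
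\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle

\begin{abstract}
The Iwahori-Hecke algebra of a Kac-Moody group over a local field has a standard basis indexed by a graded poset $W^a_+$, and a programme initiated by D. Muthiah seeks a Kazhdan-Lusztig theory for it. We prove that in every indefinite type no such theory is positive. For any multiplicative triangular bar operation with the usual value on covers, involutive or not, some Kazhdan-Lusztig polynomial has a negative leading coefficient. Independently of any bar operation, no basis of Kazhdan-Lusztig shape has non-negative structure constants. In every infinite type, affine types included, the polynomials attached to such a bar operation cannot all be Poincaré polynomials of local intersection cohomology.
\end{abstract}

\tableofcontents

\section*{Introduction}
\subsection*{Motivations}
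\subsubsection*{Reductive groups over p-adic fields}
The Iwahori-Hecke algebra of a split reductive group over a non-archimedean local field has a standard basis indexed by the extended affine Weyl group. From a ring involution which is triangular for the Bruhat order, D. Kazhdan and G. Lusztig \cite{KL79} obtain a second basis $(C_\bx)$, whose coordinates are their polynomials $P_{\by,\bx}$. The value of this construction rests on three properties \cite{KL80,Lus85}.
\begin{itemize}
\item[(P1)] The polynomials $P_{\by,\bx}$ have non-negative coefficients.
\item[(P2)] The structure constants of the basis $(C_\bx)$ have non-negative coefficients.
\item[(P3)] For $\by\le\bx$, the polynomial $P_{\by,\bx}$ is the Poincaré polynomial of the local intersection cohomology of a variety at a point. In particular its constant term is at least $1$.
\end{itemize}

\subsubsection*{Extension to Kac-Moody groups}
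A split Kac-Moody group over a local field also has an Iwahori-Hecke algebra $\cH$ \cite{BKP16,BPGR16}. Its standard basis is indexed by the semidirect product $W^a_+$ of the integral Tits cone with the Weyl group. This semigroup has no Coxeter structure, but most of the input of the Kazhdan-Lusztig construction is now available. There is a Bruhat order \cite{BKP16,Mut18} with a compatible length $\ell^a$ \cite{MO19}. P. Philippe proved that $\ell^a$ grades this order \cite{Phi23}, with the stated aim of defining Kazhdan-Lusztig polynomials for general Kac-Moody groups, and A. Hébert and Philippe proved that intervals are finite \cite{HP24a}.

The remaining input is the involution. Muthiah proposed $R$-polynomials in affine type \cite{Mut19}. He expected them to form the matrix of an algebra involution, and conjectured that the resulting $P$-polynomials compute the intersection cohomology of transversal slices. Hébert and Philippe defined $R$-polynomials in all types and showed that they equal $q-1$ on covers \cite{HP24b}. Recently D. Davis, I. Losev and C. Morton-Ferguson constructed, in symmetrizable types, a multiplicative bar operation with values in a completion \cite{DLM26}. They leave open whether it is an involution and show that a level zero analogue is not. They also report possibly related failures of involutivity in Philippe's thesis and in forthcoming work of Muthiah and Tolmachov.

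It is then natural to ask whether one of these operations, or a correction of one of them, leads to a theory with Properties (P1)--(P3). We answer this question for all bar operations at once.

\subsubsection*{Choice of vocabulary}
We work over $\R[v^{\pm1}]$, with $q=v^{-2}$, and write $(H_\bx)$ for the normalized standard basis. A \textbf{bar operation} is an $\R$-linear map $\psi$ from $\cH$ to formal sums of the $H_\bx$ such that $\psi(vh)=v^{-1}\psi(h)$ and:
\begin{itemize}
\item[(B1)] $\psi(H_\bx)=H_\bx+\sum_{\by<\bx}r_{\by,\bx}H_\by$, with $r_{\by,\bx}=v-v^{-1}$ when $\bx$ covers $\by$;
\item[(B2)] $\psi(H_\bx H_\by)=\psi(H_\bx)\psi(H_\by)$.
\end{itemize}
The condition on covers says that their $R$-polynomial is $q-1$. We impose (B2) only on the coefficients which are given by finite sums, so no completion has to be chosen. We do not assume that $\psi$ is an involution.

The Kazhdan-Lusztig algorithm applies to any bar operation. It returns the unique sums $C_\bx=H_\bx+\sum_{\by<\bx}h_{\by,\bx}H_\by$ with $h_{\by,\bx}\in v\R[v]$ such that $\psi(C_\bx)$ involves no negative power of $v$. If $\psi$ is an involution, these are the usual $\psi$-invariant elements. We write $h_{\by,\bx}=v^{\ell^a(\bx)-\ell^a(\by)}P_{\by,\bx}(q)$. The \textbf{leading coefficient} $\mu(\by,\bx)$ is the coefficient of $v$ in $h_{\by,\bx}$.

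\subsubsection*{Main results}
Let $\mathcal D$ be a Kac-Moody root datum whose generalized Cartan matrix $A$ is indecomposable. It need not be symmetrizable. Our main result is that (P1) always fails in indefinite type.

\begin{Theoremintro}\label{thm1}
Suppose that $A$ is of indefinite type. There is a list of eight pairs $\by<\bx$ in $W^a_+$ (repetitions allowed), with $\ell^a(\bx)-\ell^a(\by)=3$, such that the sum of the eight numbers $\mu(\by,\bx)$ does not depend on the bar operation and equals $-4$, $-6$ or $-8$. In particular, for every bar operation, some Kazhdan-Lusztig polynomial has a negative leading coefficient.
\end{Theoremintro}

One could try to avoid this by using a non-multiplicative involution, or by defining the basis geometrically. Property (P2) fails all the same.

\begin{Theoremintro}\label{thm2}
Suppose that $A$ is of indefinite type. There exist $\bx_0,\by_3,\bz\in W^a_+$ with the following property. Consider any family of formal sums $C_\bx=H_\bx+\sum_{\by<\bx}h_{\by,\bx}H_\by$ with $h_{\by,\bx}\in v\R[v]$, and $h_{\by,\bx}=v$ on covers. Then the coefficient of $C_\bz$ in $C_{\bx_0}C_{\by_3}$ belongs to
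$$v^{-3}-v^{-1}+\R[v].$$
\end{Theoremintro}

Thus in indefinite type $\cH$ has no Hecke category of the usual kind, that is, no graded monoidal Krull-Schmidt category whose indecomposable objects have characters of this shape. Finally, (P3) already fails in affine type.

\begin{Theoremintro}\label{thm3}
Suppose that $A$ is not of finite type. There are two pairs $\by<\bx$ and $\by'<\bx'$, with length difference $2$, such that $P_{\by,\bx}+P_{\by',\bx'}=1$ for every bar operation. Hence a bar operation satisfying \textup{(P3)} exists if and only if $A$ is of finite type.
\end{Theoremintro}

In particular, for $R$-polynomials equal to $q-1$ on covers, the two expectations of \cite{Mut19} recalled above are incompatible, even for $\widehat{SL}_2$.

These are impossibility theorems. We do not construct a bar operation, and we verify neither (B2) for the operation of \cite{HP24b} nor (B1) for that of \cite{DLM26}. The theorems apply to any operation having both properties, and Theorem~\ref{thm2} requires none. The proofs only involve simple reflections and elements with regular coweight, so it is enough for $\psi$ to be defined on these.

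\subsubsection*{Further directions}
Our arguments say nothing about the spherical theory, for which a geometric Satake equivalence is available in affine type \cite{BV25}. They also produce no negative coefficient in affine type (Remark~\ref{rem:affine}). The negative signs in indefinite type come from the absence of certain edges in the Bruhat graph, which only sees real roots. This suggests looking for a positive theory in a different convolution algebra, one which takes imaginary roots into account.

\subsection*{Organization of the paper}
\subsubsection*{Proof strategy}
We look for small intervals of $W^a_+$ on which multiplicativity alone constrains the Kazhdan-Lusztig polynomials. Far from the walls, both the order and the product of $\cH$ are governed by paths in a weighted graph on the Weyl group. Certain sequences of quantum roots, which we call rigid, give paths that cannot be deformed. Each of them yields two totally ordered intervals of $W^a_+$, on which (B2) becomes an identity between small triangular matrices. For a rigid triple, this identity computes the sum of two leading coefficients up to a difference of two unknown terms. In every indefinite type we find four rigid triples forming a cycle, along which the unknown terms cancel.

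Several tools adapt known ideas. The description of the order far from the walls follows \cite{LS10,Wel22,Phi23}. For finite Weyl groups our graph is the double Bruhat graph of S. Naito and H. Watanabe \cite{NW17}, which F. Schremmer used to compute products in affine Hecke algebras \cite{Sch}. Our path formula is a relative of the Hecke path formulas of \cite{GR08}, and we prove it by a wall-crossing argument modelled on that for stable bases \cite{SZZ21,KW23}. The use of a unique increasing path comes from \cite{Dye93,BFP99}.

\subsubsection*{Organization}
Section~\ref{sec:prelim} fixes notation and describes the order far from the walls. Section~\ref{sec:products} computes products in the same region. In Section~\ref{sec:rigid} we study rigid sequences and prove that they exist. Section~\ref{sec:KL} contains the proofs of the three theorems, followed by a family of examples in which the negative coefficients are exponentially large.

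\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions and notation}
\subsubsection{Roots and coweights}
We mostly follow \cite{Phi23}. Let $\mathcal D=(A,X,Y,(\alpha_i)_{i\in I},(\alpha_i^\vee)_{i\in I})$, with $\pa{\alpha_i^\vee}{\alpha_j}=a_{ij}$. The simple roots are linearly independent, and so are the simple coroots. We denote by $W$ the Weyl group, by $\Phi\supset\Phi_+$ the real roots and the positive ones, and we set $V=Y\otimes\R$ and $Q^\vee_+=\sum\N\alpha_i^\vee$. We write $\gamma\le\gamma'$ if $\gamma'-\gamma\in Q_+^\vee$. We fix a rational linear form $\htt$ on $V$ with $\htt(\alpha_i^\vee)=1$ for all $i$.

Let $\Inv(w)=\{\beta\in\Phi_+\mid w\beta<0\}$. For $\beta\in\Phi_+$ we have $s_\beta w>w$ if and only if $w^{-1}\beta>0$. The equality $\ell(uw)=\ell(u)+\ell(w)$ holds if and only if $\Inv(u)\cap\Inv(w^{-1})=\varnothing$, and then $\Inv(w)\subset\Inv(uw)$. For $\beta,\beta'\in\Phi_+$, the integers $\pa{\beta^\vee}{\beta'}$ and $\pa{\beta'^\vee}{\beta}$ have the same sign, and
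\begin{equation}\label{eq:acute}
\pa{\beta^\vee}{\beta'}>0\implies \beta'\in\Inv(s_\beta)\ \text{ or }\ \beta\in\Inv(s_{\beta'}).
\end{equation}
Indeed, otherwise $\beta'-\beta$ and $\beta-\beta'$ would both be non-empty sums of positive roots.

Let $Y^+$ be the integral Tits cone. For $\nu\in Y^+$, let $\nu^{++}$ be the dominant element of $W\nu$; then $\htt(\nu^{++})=\max_w\htt(w\nu)$. The \textbf{depth} of $\lambda\in V$ is $\dpt(\lambda)=\min_i\pa\lambda{\alpha_i}$. If $\lambda$ is dominant, expanding $\lambda-w\lambda$ along a reduced word gives
\begin{equation}\label{eq:depth}
\htt(w\lambda)\le\htt(\lambda)-\dpt(\lambda)\qquad(w\ne1).
\end{equation}

\subsubsection{Quantum roots}
Every $\beta\in\Phi_+$ satisfies $\ell(s_\beta)\le2\htt(\beta^\vee)-1$, and $\beta$ is \textbf{quantum} if equality holds. The height of a quantum root always means $\htt(\beta^\vee)$. We use three facts from \cite[\S3.4]{Phi23} and \cite[\S2]{HP24a}.
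\begin{itemize}
\item[(Q1)] If $\beta$ is quantum, then $\pa{\beta^\vee}{\eta}=1$ for all $\eta\in\Inv(s_\beta)\setminus\{\beta\}$. In particular $\pa{\beta^\vee}{\alpha_j}\le1$ unless $\beta=\alpha_j$.
\item[(Q2)] If $\beta$ is quantum and $\pa{\beta^\vee}{\alpha_j}=\pm1$, then $s_j\beta$ is quantum.
\item[(Q3)] There are finitely many quantum roots.
\end{itemize}

\subsubsection{Affinized Weyl semigroup}
The elements of $W^a_+=Y^+\rtimes W$ are written $\pi^\nu w$, and we put $\htt(\pi^\nu w)=\htt(\nu^{++})$. The Bruhat order is generated by the relations $\by<\bx$ where $\by=\pi^{n\beta^\vee}s_\beta\bx$ for some $\beta\in\Phi$, $n\in\Z$, and $\ell^a(\by)<\ell^a(\bx)$ \cite{MO19}. We call such a relation a \textbf{step}. If $\bx$ has coweight $\nu$, the coweight of $\by$ then lies in the segment $[\nu,s_\beta\nu]$, and consequently $\htt$ is order-preserving \cite[\S1.3]{Phi23}. Covers are exactly the relations with length difference one \cite[Theorem 1]{Phi23}, and intervals are finite \cite{HP24a}.

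For $\lambda\in Y$ of positive depth and $u,w\in W$, we set $[u,\lambda,w]=u^{-1}\pi^\lambda w$. This element determines $u$, $\lambda$ and $w$. By \cite[\S\S2.1--2.2]{Phi23},
\begin{equation}\label{eq:length}
\ell^a([u,\lambda,w])=2\htt(\lambda)-\ell(u)+\ell(w).
\end{equation}

\subsubsection{Iwahori-Hecke algebra}
Let $\cR=\R[v^{\pm1}]$ and $\xi=v^{-1}-v$. We denote by $f\mapsto\overline f$ the substitution $v\mapsto v^{-1}$ and by $[v^k]f$ the coefficient of $v^k$. Let $\cH_W$ be the Hecke algebra of $W$, with basis $(H_w)$ and generators $H_i$ satisfying $H_i^{-1}=H_i-\xi$.

We use the description of $\cH$ given in \cite{BKP16,BPGR16,Mut18}, with the conventions of \cite[\S2]{MP24} and the normalization $H_\bx=v^{\ell^a(\bx)}T_\bx$. The algebra $\cH$ contains $\cH_W$ and has the basis $(\Theta^\nu H_w)_{\nu\in Y^+,w\in W}$, where $\Theta^\nu\Theta^{\nu'}=\Theta^{\nu+\nu'}$ and
\begin{equation}\label{eq:bernstein}
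H_i\Theta^\nu-\Theta^{s_i\nu}H_i=\xi\,\frac{\Theta^\nu-\Theta^{s_i\nu}}{1-\Theta^{-\alpha_i^\vee}}.
\end{equation}
The standard basis $(H_\bx)_{\bx\in W^a_+}$ satisfies
\begin{equation}\label{eq:IM}
H_{\pi^\lambda}=\Theta^\lambda\ \ (\lambda\text{ dominant}),\quad H_{\bx s_i}=H_\bx H_i\ \ (\bx s_i>\bx),\quad H_{s_i\bx}=H_iH_\bx\ \ (s_i\bx>\bx).
\end{equation}
Together with \eqref{eq:length}, this gives
\begin{equation}\label{eq:standard}
H_{[u,\lambda,w]}=H_u^{-1}\Theta^\lambda H_w.
\end{equation}

\subsubsection{Bar operations}
Write $H_\bx H_\by=\sum a^\bz_{\bx,\by}H_\bz$. Set $r_{\bx,\bx}=h_{\bx,\bx}=1$, and $r_{\by,\bx}=0$ if $\by\not\le\bx$. The precise meaning of (B2) is that
\begin{equation}\label{eq:B2}
\sum_{\bz'\ge\bz}\overline{a^{\bz'}_{\bx,\by}}\;r_{\bz,\bz'}=\sum_{\bx'\le\bx,\ \by'\le\by}r_{\bx',\bx}\,r_{\by',\by}\,a^\bz_{\bx',\by'}
\end{equation}
whenever only finitely many of the $a^\bz_{\bx',\by'}$ on the right are non-zero. The only element below $s_i$ is $1$, so $\psi(H_i)=H_i^{-1}$. The coefficient of $H_{\by s_i}$ in $\psi(H_\bx H_i)=\psi(H_\bx)H_i^{-1}$ then gives
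\begin{equation}\label{eq:lifting}
r_{\by s_i,\bx s_i}=r_{\by,\bx}\qquad\text{if }\bx s_i>\bx\text{ and }\by s_i>\by.
\end{equation}
The polynomials $h_{\by,\bx}\in v\R[v]$, for $\by<\bx$, are determined recursively by the condition
\begin{equation}\label{eq:KL}
h'_{\by,\bx}:=\sum_{\by\le\bz\le\bx}r_{\by,\bz}\,\overline{h_{\bz,\bx}}\ \in\ \R[v].
\end{equation}
On covers, $h_{\by,\bx}=h'_{\by,\bx}=v$.

\subsection{A weighted graph on $W$}
For $w\in W$, $\beta\in\Phi_+$ and $k\in\N$, we draw an \textbf{edge} $w\to s_\beta w$ with label $(\beta,k)$ provided that $k\ge1$ or $s_\beta w<w$. Its \textbf{weight} is $k\beta^\vee$ and its \textbf{degree} is
$$2k\,\htt(\beta^\vee)+\ell(w)-\ell(s_\beta w).$$
This number is odd, and the condition for an edge says exactly that it is positive. Weights and degrees add along paths. The degree of a path only depends on its endpoints and its weight. A path of weight zero starting at $1$ is empty.

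An edge is \textbf{ascending} if $s_\beta w>w$, and \textbf{descending} otherwise. Edges of degree one are of two kinds:
\begin{itemize}
\item descending, with $k=0$ and $\ell(s_\beta w)=\ell(w)-1$;
\item ascending, with $k=1$, $\beta$ quantum and $\ell(s_\beta w)=\ell(s_\beta)+\ell(w)$.
\end{itemize}
Up to orientation they form the quantum Bruhat graph. A \textbf{quantum path} is a path whose edges have degree one.

Fix $p\in V$ such that the numbers $\pa p{\alpha_i}$ are positive and linearly independent over $\mathbb Q$. For $\beta\in\Phi_+$ we have $s_\beta w>w$ if and only if $\pa{wp}\beta>0$. The \textbf{slope} of an ascending edge is $\pa{wp}{\beta}/k$, and the slope of a descending edge is $0$. A path is \textbf{increasing} if its edges are ascending and their slopes strictly increase.

\subsection{Preliminary results}
\begin{Lemma}\label{lem:filtration}
Let $\cH_{\le n}$ be the span of the $H_\bx$ with $\htt(\bx)\le n$. It is also the span of the $\Theta^\nu H_w$ with $\htt(\nu^{++})\le n$, and $\cH_{\le n}\cH_{\le n'}\subset\cH_{\le n+n'}$.
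\end{Lemma}
\begin{proof}
Let $F_n$ be the second span. The function $\nu\mapsto\max_w\htt(w\nu)$ is $W$-invariant, convex and subadditive, and the exponents in \eqref{eq:bernstein} lie in $[\nu,s_i\nu]$. Hence $F_n$ is an $\cH_W$-bimodule and $F_nF_{n'}\subset F_{n+n'}$. By \eqref{eq:IM}, $\cH_{\le n}$ is the bimodule generated by the $\Theta^\lambda$ with $\lambda$ dominant of height at most $n$. So $\cH_{\le n}\subset F_n$.

Conversely, suppose that $\htt(\nu^{++})\le n$ and $\pa\nu{\alpha_i}<0$. Relation \eqref{eq:bernstein} for $s_i\nu$ expresses $\Theta^\nu H_i$ through $H_i\Theta^{s_i\nu}$ and the $\Theta^{\nu'}$ with $\nu'\in[\nu,s_i\nu]\setminus\{\nu\}$. Induction on $\htt(\nu^{++})-\htt(\nu)$ gives $\Theta^\nu\in\cH_{\le n}$.
\end{proof}

\begin{Lemma}\label{lem:order}
Let $\bx=[u,\lambda,w]$ and $N\in\N$.
\begin{enumerate}
\item Let $w\to w'$ (resp. $u'\to u$) be an edge of weight $\gamma$ and degree $d$, with $\dpt(\lambda-\gamma)>0$. Then $[u,\lambda-\gamma,w']<\bx$ (resp. $[u',\lambda-\gamma,w]<\bx$) is a step with length difference $d$.
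\item Suppose that $\dpt(\lambda)>4N$, $\by\le\bx$ and $\htt(\by)\ge\htt(\bx)-N$. Then in any sequence of steps from $\bx$ down to $\by$, all steps are of this form. In particular $\by=[u',\lambda-\eta-\eta',w']$, where $\eta$ is the weight of a path from $u'$ to $u$ and $\eta'$ is the weight of a path from $w$ to $w'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Any affinized reflection can be written $u^{-1}\pi^{n\beta^\vee}s_\beta u$ with $\beta\in\Phi_+$. With $k=\pa\lambda\beta-n$, its product with $\bx$ is
$$\bx'=u^{-1}\pi^{\lambda-k\beta^\vee}s_\beta w=(s_\beta u)^{-1}\pi^{\lambda-n\beta^\vee}w.$$
The first point follows from this and \eqref{eq:length}.

Suppose that $\bx'<\bx$, $\htt(\bx')\ge\htt(\lambda)-N$ and $\dpt(\lambda)>2N$. The segment property gives $k,n\ge0$. Hence $\nu=\lambda-\min(k,n)\beta^\vee$ equals $(1-t)\lambda+ts_\beta\lambda$ with $0\le t\le\frac12$. By \eqref{eq:depth}, every $a\ne1$ in $W$ satisfies $\htt(a\nu)\le\htt(\lambda)-\frac12\dpt(\lambda)<\htt(\nu^{++})$. So $\nu$ is dominant and regular, and $\bx'$ is $[u,\nu,s_\beta w]$ or $[s_\beta u,\nu,w]$. By \eqref{eq:length}, the inequality $\ell^a(\bx')<\ell^a(\bx)$ says that the corresponding edge exists.

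Subtracting an element of $Q_+^\vee$ of height at most $N$ lowers the depth by at most $2N$. This argument therefore applies successively to all the steps in the second point.
\end{proof}

\begin{Corollary}\label{cor:refine}
If there is an edge $w\to w'$ of weight $\gamma$, then there is a quantum path from $w$ to $w'$ of weight $\le\gamma$.
\end{Corollary}
\begin{proof}
Take $\dpt(\lambda)>4\htt(\gamma)$ and a saturated chain from $[1,\lambda,w]$ down to $[1,\lambda-\gamma,w']$. Its steps have length difference one by \cite[Theorem 1]{Phi23}. By Lemma~\ref{lem:order}, those which change the third entry form the required path.
\end{proof}

\section{Products far from the walls}\label{sec:products}
\subsection{Reduction to a constant term}
Let $\mathcal F$ be the fraction field of $\cR[Y]=\bigoplus\cR\Theta^\nu$. Consider the twisted group algebra $\bigoplus_{a\in W}\mathcal F\delta_a$, where $\delta_af=a(f)\delta_a$. For $\beta\in\Phi$ set
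$$d_\beta=\frac{\xi}{1-\Theta^{-\beta^\vee}},\qquad c_\beta=v^{-1}-d_\beta.$$
The Demazure-Lusztig formula $H_i=c_{\alpha_i}\delta_{s_i}+d_{\alpha_i}$ embeds $\cH$ in this algebra. The relations to be checked only involve finite root systems of rank at most two, for which see \cite{Lus89}, and injectivity follows from triangularity. For $h=\sum f_a\delta_a$ we put $e(h)=f_1$. The map $e$ is $\mathcal F$-linear on both sides.

Let $\widehat\cR$ be the ring of formal series $\sum_{\gamma\in Q^\vee_+}f_\gamma\Theta^{-\gamma}$ over $\cR$. Since $d_{-\beta}=\xi-d_\beta$, every $d_\beta$ expands in $\widehat\cR$. Each $c_\beta$ is invertible there, because its constant term is $v^{\pm1}$. So the $W$-stable $\cR$-algebra $\mathcal O\subset\mathcal F$ generated by the $d_\beta$ and the $c_\beta^{-1}$ embeds in $\widehat\cR$. By induction on length, $\sum_a\mathcal O\delta_a=\sum_w\mathcal OH_w$. We define $E_{w,u}(\gamma)\in\cR$ by
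$$e(H_wH_u^{-1})=\sum_{\gamma\in Q_+^\vee}E_{w,u}(\gamma)\,\Theta^{-\gamma}.$$

\begin{Proposition}\label{prop:product}
Suppose that $\lambda,\lambda'\in Y$ have depth greater than $N\in\N$. Modulo the span of the $H_\bz$ with $\htt(\bz)<\htt(\lambda+\lambda')-N$, we have
$$H_{[u,\lambda,w]}H_{[u',\lambda',w']}\equiv\sum_{\htt(\gamma)\le N}E_{w,u'}(\gamma)\,H_{[u,\lambda+\lambda'-\gamma,w']}.$$
\end{Proposition}
\begin{proof}
Let $h=H_wH_{u'}^{-1}=\sum f_a\delta_a$. By Lemma~\ref{lem:filtration}, $h\Theta^{\lambda'}$ is a linear combination of terms $\Theta^\nu H_b$ with $\htt(\nu^{++})\le\htt(\lambda')$. On the other hand
$$h\Theta^{\lambda'}=e(h)\Theta^{\lambda'}+\sum_{a\ne1}\Theta^{a\lambda'}f_a\delta_a,\qquad f_a\delta_a\in\sum_b\mathcal OH_b.$$
Expand the coefficient of each $H_b$ in $\Theta^{\lambda'}\widehat\cR$. By \eqref{eq:depth}, the terms with $\htt(\nu)\ge\htt(\lambda')-N$ add up to $\sum_{\htt(\gamma)\le N}E_{w,u'}(\gamma)\Theta^{\lambda'-\gamma}$.

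For any other term and any $a\in W$ we have $\htt(a(\lambda+\nu))<\htt(\lambda+\lambda')-N$. This is clear for $a=1$. For $a\ne1$ it follows from \eqref{eq:depth} and $\htt(a\nu)\le\htt(\lambda')$. Now multiply by $H_u^{-1}\Theta^\lambda$ on the left and by $H_{w'}$ on the right, and use Lemma~\ref{lem:filtration} and \eqref{eq:standard}.
\end{proof}

\subsection{A path formula}
A \textbf{wall} is a hyperplane $\pa{\cdot}{\beta}=k$ of $V$, with $\beta\in\Phi_+$ and $k\in\Z$. For $\zeta\in V$ lying on no wall and $a=s_{i_1}\cdots s_{i_n}$, set
\begin{align*}
K_i(\zeta)&=c_{\alpha_i}\delta_{s_i}+\Theta^{-\lceil\pa\zeta{\alpha_i}\rceil\alpha_i^\vee}d_{\alpha_i},\\
K_a(\zeta)&=K_{i_1}(\zeta)\,K_{i_2}(s_{i_1}\zeta)\cdots K_{i_n}(s_{i_{n-1}}\cdots s_{i_1}\zeta).
\end{align*}

\begin{Lemma}\label{lem:wall}
The element $K_a(\zeta)$ does not depend on the word chosen for $a$, reduced or not. As a function of $\zeta$, it extends to a locally constant function outside the walls with $\beta\in\Inv(a^{-1})$. Moreover:
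\begin{enumerate}
\item $K_a(\zeta+\lambda)=\Theta^{-\lambda}K_a(\zeta)\Theta^{a^{-1}\lambda}$ for $\lambda\in Y$.
\item If $\dpt(w^{-1}\zeta)>0$ and $|\pa\zeta\beta|<1$ for all $\beta\in\Inv(a^{-1})$, then $K_a(\zeta)=H_wH_{a^{-1}w}^{-1}$.
\item Suppose that $\zeta$ lies on exactly one wall $\pa\cdot\beta=k$, with $\beta\in\Inv(a^{-1})$. Let $\zeta^-,\zeta^+$ be nearby points with $\pa{\zeta^-}\beta<k<\pa{\zeta^+}\beta$. Then
$$K_a(\zeta^-)-K_a(\zeta^+)=\xi\,K_{s_\beta a}(\zeta)\,\Theta^{k\,a^{-1}\beta^\vee}.$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Formula 1 is immediate for one letter, so it holds for every word. We have $K_i(\zeta)=H_i$ if $-1<\pa\zeta{\alpha_i}<0$, and $K_i(\zeta)=H_i^{-1}$ if $0<\pa\zeta{\alpha_i}<1$. If $\dpt(w^{-1}\zeta)>0$, both cases read $K_i(\zeta)=H_wH_{s_iw}^{-1}$. So, as long as all the pairings involved lie between $-1$ and $1$, the product telescopes to $H_wH_{a^{-1}w}^{-1}$.

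To prove independence of the word, it suffices to treat the Coxeter relations. These take place in finite parabolic subgroups $W_J$ with $|J|\le2$. The affine Weyl group of $W_J$ is transitive on its alcoves. By Formula 1 we may thus translate $\zeta$ by an element of $\sum_{j\in J}\Z\alpha_j^\vee$ and assume $|\pa\zeta\beta|<1$ for all roots of $W_J$. The telescoping, carried out in $W_J$, then shows that both sides of the relation agree.

For a reduced word, the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ enumerate $\Inv(a^{-1})$. This gives the extension and Formula 2.

For Formula 3, take a reduced factorization $a=a_1s_ia_2$ with $\beta=a_1\alpha_i$. Only the middle factor changes across the wall, and the difference of its values is $\xi\Theta^{-k\alpha_i^\vee}$. Since $s_ia_1^{-1}\zeta=a_1^{-1}\zeta-k\alpha_i^\vee$, Formula 1 gives
$$K_a(\zeta^-)-K_a(\zeta^+)=\xi\,K_{a_1}(\zeta)K_{a_2}(a_1^{-1}\zeta)\,\Theta^{-k\,a_2^{-1}\alpha_i^\vee}.$$
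The two factors $K$ are constant near $\zeta$, and their product is $K_{a_1a_2}(\zeta)$. Finally $a_1a_2=s_\beta a$ and $a_2^{-1}\alpha_i^\vee=-a^{-1}\beta^\vee$.
\end{proof}

\begin{Proposition}\label{prop:paths}
If $E_{w,u}(\gamma)\ne0$, then there is a path of weight $\gamma$ from $w$ to $u$. Moreover
$$E_{1,u}(\gamma)=\sum\xi^{\,\text{number of edges}},$$
where the sum runs over the increasing paths of weight $\gamma$ from $1$ to $u$.
\end{Proposition}
\begin{proof}
Choose $\zeta_0$ of positive depth such that $|\pa{w\zeta_0}\beta|<1$ for all $\beta$ in the finite set $\bigcup_{a\le wu^{-1}}\Inv(a^{-1})$. Put $\zeta(t)=w\zeta_0+tp$ for $t\ge0$. By avoiding countably many hyperplanes in the choice of $\zeta_0$, we ensure that no $\zeta(t)$ lies on two walls. When $w=1$ we take $\zeta_0=t_0p$ with $t_0>0$ small, which is allowed by the choice of $p$.

For $b\in W$ with $a=wb^{-1}\le wu^{-1}$, let $G_b(t)=e(K_a(\zeta(t)))$. Then $G_w=1$, and $G_u(0)=e(H_wH_u^{-1})$ by Formula 2 of Lemma~\ref{lem:wall}.

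Let $b\ne w$, and write $\zeta(t)=\lambda(t)+\zeta'(t)$ with $\lambda(t)\in Y$ and $\zeta'(t)$ bounded. By Formula 1,
$$G_b(t)=\Theta^{a^{-1}\lambda(t)-\lambda(t)}\,e(K_a(\zeta'(t))).$$
The last factor takes finitely many values, and the height of the exponent tends to $-\infty$ by \eqref{eq:depth}. So each coefficient of $G_b(t)$ vanishes for large $t$. Therefore $G_b(t)$ is the sum of the jumps $G_b(t'^-)-G_b(t'^+)$ over $t'>t$.

A jump occurs at time $t'$ when $\pa{\zeta(t')}\beta=k\in\Z$ with $\beta\in\Inv(a^{-1})$. Put $\eta=-a^{-1}\beta\in\Phi_+$ and $b'=s_\eta b$, so that $wb'^{-1}=s_\beta a<a$ and $b'^{-1}\eta=w^{-1}\beta$. By Formula 3 the jump is $\xi\,\Theta^{-k\eta^\vee}G_{b'}(t')$, and $G_{b'}$ does not jump at $t'$. Moreover
$$k>\pa{w\zeta_0}\beta=\pa{\zeta_0}{b'^{-1}\eta}>-1.$$
Hence $k\ge0$, and $k\ge1$ if $b>b'$. So $(\eta,k)$ labels an edge $b'\to b$.

We iterate, starting from $G_u(0)$. The process stops because $a$ decreases. It writes $G_u(0)$ as a sum, over certain paths from $w$ to $u$, of $\xi^n\Theta^{-\gamma}$, where $n$ is the number of edges and $\gamma$ the weight. This proves the first claim.

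If $w=1$, the jumps of $G_b$ correspond bijectively to the ascending edges ending at $b$, and an edge of slope $\sigma$ occurs when $t_0+t'=1/\sigma$. The iteration builds paths backwards at increasing times. So the paths obtained are exactly the increasing ones.
\end{proof}

\begin{Corollary}\label{cor:unique}
For every $u\in W$ there is exactly one increasing quantum path from $1$ to $u$.
\end{Corollary}
\begin{proof}
Let $\tau$ be the substitution $\Theta^{-\gamma}\mapsto v^{2\htt(\gamma)}$, with values in $\R(\!(v)\!)$. It is a ring homomorphism on the series of $\widehat\cR$ whose exponents of $v$ are bounded. These include the $d_\beta$, hence the coefficients $f_a$ of any $h\in\cH_W$. We have $\tau(d_{\alpha_i})=v^{-1}$ and $\tau(c_{\alpha_i})=0$. Thus $\tau e(H_i^{-1}h)=v\,\tau e(h)$ for $h\in\cH_W$, and $\tau e(H_u^{-1})=v^{\ell(u)}$.

A path of weight $\gamma$ from $1$ to $u$ has degree $d=2\htt(\gamma)-\ell(u)$. Let $n$ be its number of edges. Proposition~\ref{prop:paths} gives
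$$\sum(1-v^2)^n\,v^{d-n}=1,$$
where the sum runs over all increasing paths from $1$ to $u$. We have $d\ge n$, with equality exactly for quantum paths. It remains to compare constant terms.
\end{proof}

\section{Rigid sequences of quantum roots}\label{sec:rigid}
\subsection{Rigidity}
\begin{Definition}
Two positive roots $\beta,\beta'$ are \textbf{distant} if $\pa{\beta^\vee}{\beta'}\le-2$ and $\pa{\beta'^\vee}\beta\le-2$. A sequence $(\beta_1,\dots,\beta_n)$ of quantum roots is \textbf{rigid} if consecutive terms are distant and $\ell(s_{\beta_n}\cdots s_{\beta_1})=\sum_j\ell(s_{\beta_j})$. We then set, for $0\le j\le n$,
$$w_j=s_{\beta_j}\cdots s_{\beta_1},\qquad\gamma_j=\beta_1^\vee+\dots+\beta_j^\vee.$$
The edges $w_{j-1}\to w_j$ labelled $(\beta_j,1)$ form a quantum path from $1$ to $w_n$, the \textbf{path of the sequence}.
\end{Definition}

The reverse of a rigid sequence is rigid, and so is any segment of it.

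\begin{Lemma}\label{lem:distant}
If $\beta,\beta'$ are distant, then $\pa{wp}{\beta+\beta'}>0$ for all $w\in W$. Consequently the path of a rigid sequence is increasing.
\end{Lemma}
\begin{proof}
Take a counterexample $w$ of minimal length. By symmetry we may assume $\pa{wp}\beta<0$, so that $s_\beta w<w$. With $m=-\pa{\beta^\vee}{\beta'}\ge2$,
$$\pa{s_\beta wp}{\beta+\beta'}=\pa{wp}{\beta+\beta'}+(m-2)\pa{wp}\beta\le0,$$
which contradicts minimality. Along the path of a rigid sequence, two consecutive slopes differ by $\pa{w_jp}{\beta_j+\beta_{j+1}}$.
\end{proof}

The next lemma allows us to sort a quantum path without ever creating a distant pair.

\begin{Lemma}\label{lem:sort}
Let $w\to s_\beta w\to s_{\beta'}s_\beta w$ be a quantum path with $\beta\ne\beta'$, whose first slope is larger than the second. Then there is a quantum path with the same endpoints and the same weight, whose first slope is smaller than that of the given path, and which does not consist of two ascending edges with distant roots.
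\end{Lemma}
\begin{proof}
The first edge is ascending, of slope $\pa{wp}\beta$. Any path with two edges having the same endpoints and weight has degree two, so it is automatically quantum.

\emph{Case 1: the second edge is ascending.} Then $\Inv(s_\beta)\cap\Inv(s_{\beta'})=\varnothing$. By \eqref{eq:acute}, $m=-\pa{\beta^\vee}{\beta'}$ and $m'=-\pa{\beta'^\vee}\beta$ are non-negative. If they vanish, exchange the two labels.

Otherwise let $\eta=s_\beta(\beta+\beta')=\beta'+(m-1)\beta$. The assumption on slopes reads $\pa{wp}\eta<0$, so $m=1$ or $m'=1$ by Lemma~\ref{lem:distant}. If $m=1$, then $\eta=\beta'$ and we put $\theta=s_{\beta'}\beta$. If $m'=1$, then $\eta=s_\beta s_{\beta'}\beta$ and we put $\theta=s_\beta\beta'$. In both cases $\eta,\theta\in\Phi_+$, $\theta^\vee=\beta^\vee+\beta'^\vee$, $s_\theta s_\eta=s_{\beta'}s_\beta$ and $s_\eta w<w$. Take the labels $(\eta,0),(\theta,1)$.

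\emph{Case 2: the second edge is descending.} Then $\pa{wp}{s_\beta\beta'}<0$. If $s_\beta\beta'>0$, take the labels $(s_\beta\beta',0),(\beta,1)$.

Otherwise (Q1) gives $\pa{\beta^\vee}{\beta'}=1$. Both $\beta'$ and $\eta=-s_\beta\beta'=\beta-\beta'$ lie in $\Inv(s_\beta)$, which is disjoint from $\Inv(w^{-1})$. So $\pa{wp}{\beta'}$ and $\pa{wp}\eta$ are positive. Let $m=\pa{\beta'^\vee}\beta=\pa{\eta^\vee}\beta\ge1$, and put
$$\theta=s_{\beta'}\beta=\beta-m\beta',\qquad\theta'=s_\eta\beta=\beta-m\eta.$$
Then $s_{\beta'}s_\beta=s_\theta s_{\beta'}=s_\eta s_{\theta'}$ and $\beta^\vee=\beta'^\vee+\theta^\vee=\theta'^\vee+\eta^\vee$. If $\theta>0$, take the labels $(\beta',1),(\theta,1)$. If $\theta'>0$, take $(\theta',1),(\eta,1)$. The first slope decreases by a positive multiple of $\pa{wp}\eta$. The new roots are not distant, since $\pa{\theta^\vee}{\beta'}=\pa{\theta'^\vee}\eta=-1$.

It remains to exclude that $\theta$ and $\theta'$ are both negative. As $s_\beta(-\theta)=\theta'$, we would have $-\theta\in\Inv(s_\beta)\setminus\{\beta\}$, and (Q1) would give $m-2=1$. So $\beta$ and $\beta'$ generate a root system of type $G_2$, in which they form an angle $\pi/6$. Equip it with the positive system induced by $\Phi_+$. In its Weyl group, $s_\beta$ has the five inversions $-\theta,\beta',\beta,\eta,-\theta'$, while the rotation $s_{\beta'}s_\beta$ has length two. One therefore descends from $s_\beta$ to $s_{\beta'}s_\beta$ by three reflections. These also descend in $W$, because descent is detected by the sign of a root. Hence
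$$\ell(s_{\beta'}s_\beta w)\le\ell(s_\beta)-3+\ell(w)=\ell(s_\beta w)-3,$$
whereas the second edge has degree one.
\end{proof}

\begin{Proposition}\label{prop:rigid}
Let $(\beta_1,\dots,\beta_n)$ be rigid. Every path from $1$ to $w_n$ of weight $\le\gamma_n$ consists of edges $w_i\to w_j$ of weight $\gamma_j-\gamma_i$, with $i<j$. In particular its weight is $\gamma_n$.
\end{Proposition}
\begin{proof}
By Corollary~\ref{cor:refine}, it suffices to show that the only quantum path from $1$ to $w_n$ of weight $\le\gamma_n$ is the path of the sequence.

Consider such a quantum path. Its first edge is ascending, and two consecutive ascending edges have different slopes by the choice of $p$. So, if it is not increasing, some slope is larger than the next one. If the two edges have the same root, we delete them, which strictly lowers the weight. Otherwise we replace them as in Lemma~\ref{lem:sort}, which preserves the weight and lowers the sequence of slopes lexicographically. By (Q3), finitely many quantum paths with a given number of edges start at $1$. So the process stops at an increasing quantum path. By Corollary~\ref{cor:unique} and Lemma~\ref{lem:distant}, this is the path of the sequence.

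Its weight is $\gamma_n$, so no deletion took place. No replacement took place either, since the last one would have produced two ascending edges with distant roots.
\end{proof}

We call a rigid triple $(\beta_1,\beta_2,\beta_3)$ \textbf{degenerate} if $\beta_1=\beta_3$ and $\pa{\beta_2^\vee}{\beta_1}=-2$. We set $\varepsilon=1$ for a degenerate triple and $\varepsilon=0$ otherwise.

\begin{Lemma}\label{lem:shortcut}
For a rigid triple, there is an edge $1\to w_3$ of weight $\gamma_3$ if and only if the triple is degenerate.
\end{Lemma}
\begin{proof}
Such an edge exists if and only if $w_3=s_\theta$ and $\gamma_3=k\theta^\vee$ for some $\theta\in\Phi_+$ and $k\ge1$. If $\beta_1=\beta_3$, then $w_3=s_\theta$ with $\theta^\vee=\beta_2^\vee-\pa{\beta_2^\vee}{\beta_1}\beta_1^\vee$, while $\gamma_3=\beta_2^\vee+2\beta_1^\vee$. The claim follows in this case.

Suppose that $\beta_1\ne\beta_3$ and that the edge exists. Both $\beta_1$ and $\beta_3$ are inversions of $s_\theta=w_3=w_3^{-1}$. Hence $1\le\pa{\gamma_3}{\beta_1}\le\pa{\beta_3^\vee}{\beta_1}$, and likewise with $\beta_1$ and $\beta_3$ exchanged. By \eqref{eq:acute}, after reversing the triple if necessary, $\beta_1\in\Inv(s_{\beta_3})$. Then (Q1) forces $\pa{\gamma_3}{\beta_1}=1$. With $m=-\pa{\beta_3^\vee}{\beta_2}$ and $m'=-\pa{\beta_2^\vee}{\beta_3}$, we get
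$$-\gamma_3=w_3\gamma_3=s_{\beta_3}s_{\beta_2}(\beta_2^\vee+\beta_3^\vee)=(m-1)\beta_2^\vee+\big((m-1)m'-1\big)\beta_3^\vee.$$
The right-hand side lies in $Q_+^\vee$, which is absurd.
\end{proof}

\begin{Corollary}\label{cor:E}
For a rigid sequence and $i\le j$, let $E_{ij}=E_{w_i,w_j}(\gamma_j-\gamma_i)$. Then $E_{ij}=\xi^{j-i}$ if $j-i\le2$, and $E_{03}=\xi^3+\varepsilon\xi$.
\end{Corollary}
\begin{proof}
Since lengths add, $H_{w_i}H_{w_j}^{-1}$ is the inverse of $H_{s_{\beta_j}\cdots s_{\beta_{i+1}}}$. Passing to a segment, we may assume $i=0$. We apply Proposition~\ref{prop:paths}. The path of $(\beta_1,\dots,\beta_j)$ contributes $\xi^j$ by Lemma~\ref{lem:distant}. Edges have odd degree, so for $j\le3$ the only other possibility left by Proposition~\ref{prop:rigid} is the edge of Lemma~\ref{lem:shortcut}.
\end{proof}

\begin{Remark}
If $a_{12},a_{21}\le-2$, the triple $(\alpha_1,\alpha_2,\alpha_1)$ is rigid and the corollary can be checked by hand:
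$$e(H_1^{-1}H_2^{-1}H_1^{-1})=-d_{-\alpha_1}^2d_{-\alpha_2}-c_{\alpha_1}c_{-\alpha_1}d_{-s_1\alpha_2}.$$
The two summands start with $\xi^3\Theta^{-2\alpha_1^\vee-\alpha_2^\vee}$ and $\xi\Theta^{a_{21}\alpha_1^\vee-\alpha_2^\vee}$. The second contributes to $E_{03}$ only if $a_{21}=-2$.
\end{Remark}

\subsection{Existence of rigid sequences}
A \textbf{partner} of a simple root $\alpha_i$ is a quantum root $\beta$ distant from $\alpha_i$. Then $s_\beta\alpha_i>0$, so the pair $(\alpha_i,\beta)$ is rigid.

\begin{Lemma}\label{lem:highest}
Let $\beta$ be a quantum root of maximal height. Then $\beta$ is a partner of every $\alpha_i$ such that $\pa{\beta^\vee}{\alpha_i}<0$. If $A$ is not of finite type, there is at least one such $i$.
\end{Lemma}
\begin{proof}
Let $m=-\pa{\beta^\vee}{\alpha_i}>0$. If $m=1$, then $s_i\beta$ is a higher quantum root by (Q2). Suppose that $\pa{\alpha_i^\vee}\beta=-1$, and let $\theta=s_\beta\alpha_i$, so that $\theta^\vee=\beta^\vee+\alpha_i^\vee$. The roots $s_\beta\alpha_i$ and $s_\beta s_i\beta=\alpha_i+(m-1)\beta$ are positive, so $s_\beta<s_\beta s_i<s_\beta s_is_\beta=s_\theta$. Thus $\ell(s_\theta)\ge\ell(s_\beta)+2=2\htt(\theta^\vee)-1$, and $\theta$ is again a higher quantum root. This proves the first claim.

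If there is no such $i$, then $\beta^\vee\in Q_+^\vee$ is dominant and does not vanish on all roots. By \cite[Theorem 4.3]{Kac90}, $A$ is then of finite type.
\end{proof}

\begin{Lemma}\label{lem:triples}
Let $\beta$ be a partner of $\alpha_i$ and $m=-\pa{\beta^\vee}{\alpha_i}$.
\begin{enumerate}
\item If $\beta$ is a partner of $\alpha_j$ (possibly $j=i$), then $(\alpha_i,\beta,\alpha_j)$ is rigid.
\item Suppose that $\beta$ has minimal height among the partners of $\alpha_i$. Then $\chi=\beta^\vee+\frac m2\alpha_i^\vee$ satisfies $\pa\chi{\alpha_j}\le0$ for all $j$, and $(\beta,\alpha_i,\beta')$ is rigid for every partner $\beta'$ of $\alpha_i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. We have $\ell(s_js_\beta)=\ell(s_\beta)+1$. The root $s_js_\beta\alpha_i$ is positive, since $s_\beta\alpha_i=\alpha_i+m\beta$ is positive and not simple.

2. We have $\pa\chi{\alpha_i}=0$. If $\beta=\alpha_j$, then $\pa\chi{\alpha_j}=2+\frac m2a_{ij}\le0$. For any other $j$, by (Q1), the inequality $\pa\chi{\alpha_j}>0$ would force $\pa{\beta^\vee}{\alpha_j}=1$ and $a_{ij}=0$. By (Q2), $s_j\beta$ would then be a lower partner of $\alpha_i$. This proves the claim on $\chi$.

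It remains to show that $s_{\beta'}s_i\eta>0$ for every $\eta\in\Inv(s_\beta)$. Since $\pa{\beta^\vee}\eta>0\ge\pa\chi\eta$, we have $s_i\eta=\eta+k\alpha_i$ with $k\ge1$. Suppose that this root lies in $\Inv(s_{\beta'})$. As $s_{\beta'}\alpha_i>0$, so does $\eta$. By (Q1), $\beta'^\vee$ takes values in $\{1,2\}$ on both roots. But these values differ by $k\pa{\beta'^\vee}{\alpha_i}\le-2$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:cycle}
Suppose that $A$ is of indefinite type. There are quantum roots $(\beta_t)_{t\in\Z/4\Z}$ such that the four triples $(\beta_t,\beta_{t+1},\beta_{t+2})$ are rigid and at most two of them are degenerate.
\end{Proposition}
\begin{proof}
By Lemma~\ref{lem:triples}, we are done in each of the following cases.
\begin{enumerate}
\item Some $\alpha_i$ has two partners. Take $(\alpha_i,\beta,\alpha_i,\beta')$, where $\beta$ is a partner of minimal height and $\beta'\ne\beta$ is another one.
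\item Some $\alpha_i$ has a unique partner $\beta$, and one of their two pairings is less than $-2$. Take $(\alpha_i,\beta,\alpha_i,\beta)$.
\item Two distinct simple roots $\alpha_i,\alpha_j$ have the same unique partner $\beta$. Take $(\alpha_i,\beta,\alpha_j,\beta)$.
\end{enumerate}
Suppose that none of them occurs. We show that $A$ is affine.

Let $\beta$ be a quantum root of maximal height, which exists by (Q3). By Lemma~\ref{lem:highest}, $\beta^\vee$ is negative on exactly one simple root $\alpha_i$. Moreover $\beta$ is the only partner of $\alpha_i$, and both pairings equal $-2$. By Lemma~\ref{lem:triples}, $\chi=\beta^\vee+\alpha_i^\vee$ is non-positive on all simple roots. Let $J\subset I$ be its support, which is also the support of $\beta+\alpha_i$. Since $\pa\chi{\beta+\alpha_i}=0$, we get $\pa\chi{\alpha_j}=0$ for all $j\in J$.

By (Q1) and (Q2), we can bring $\beta$ to a simple root $\alpha_k$ of its support by simple reflections $s_j$ with $j\in J$, each of which subtracts $\alpha_j^\vee$ from the coroot. Apply the same reflections to $\alpha_i$. They fix $\chi$, so each of them adds $\alpha_j^\vee$ to the coroot. By (Q2) we obtain a quantum root $\beta'$ with $\beta'^\vee=\chi-\alpha_k^\vee$. It also has maximal height, so $\alpha_k$ is the only simple root on which $\beta'^\vee$ is negative.

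For $j\notin J$ we thus have $\pa{\beta^\vee}{\alpha_j}\ge0$ and $\pa{\beta'^\vee}{\alpha_j}\ge0$. The supports of $\beta$ and $\beta'$ cover $J$, so $j$ is not joined to $J$ in the Dynkin diagram. Since $A$ is indecomposable, $J=I$. Then $\chi$ has positive coordinates and vanishes on all simple roots, so $A$ is affine by \cite[Theorem 4.3]{Kac90}.
\end{proof}

\begin{Remark}\label{rem:affine}
In finite type there are no distant roots. In affine type, the pairings of two distant roots equal $-2$ and the sum of their coroots vanishes on $\Phi$. A rigid triple then satisfies $\pa{\beta_1^\vee}{\beta_3}=\pa{\beta_3^\vee}{\beta_1}=2$, so $\beta_1=\beta_3$ by \eqref{eq:acute} and (Q1). Hence non-degenerate rigid triples exist exactly in indefinite type.
\end{Remark}

\section{Kazhdan-Lusztig polynomials along rigid sequences}\label{sec:KL}
\subsection{Two totally ordered intervals}
Fix a rigid sequence $(\beta_1,\dots,\beta_n)$ and let $N=\htt(\gamma_n)$. We call $\lambda\in Y$ \textbf{deep} if $\dpt(\lambda+\eta-\eta')>4N$ for all $\eta,\eta'\in Q_+^\vee$ of height at most $2N$. This holds as soon as $\dpt(\lambda)$ is large enough. For deep $\lambda,\lambda'$ and $0\le i\le n$, set
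$$\bx_i=[1,\lambda-\gamma_i,w_i],\qquad\by_i=[w_i,\lambda'+\gamma_i,1],\qquad\bz=\pi^{\lambda+\lambda'}.$$
By Lemma~\ref{lem:order}, $\bx_n<\dots<\bx_0$ and $\by_0<\dots<\by_n$ are chains of covers.

\begin{Proposition}\label{prop:intervals}
Let $0\le i\le j\le n$.
\begin{enumerate}
\item The intervals $[\bx_j,\bx_i]$ and $[\by_i,\by_j]$ consist of the $\bx_k$, resp. the $\by_k$, with $i\le k\le j$.
\item Let $\bx'\le\bx_i$, $\by'\le\by_j$ and $\bz'\ge\bz$ be such that $a^{\bz'}_{\bx',\by'}\ne0$. Then $\bz'=\bz$, $\bx'=\bx_k$ and $\by'=\by_l$ with $i\le k\le l\le j$.
\item We have $a^\bz_{\bx_i,\by_j}=E_{ij}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
A path from $w_i$ to $w_j$ of weight $\le\gamma_j-\gamma_i$ can be extended at both ends along the path of the sequence. So Proposition~\ref{prop:rigid} gives:
\begin{itemize}
\item[$(*)$] such a path has weight $\gamma_j-\gamma_i$, its vertices are of the form $w_k$ with increasing indices, and it reaches $w_k$ with weight $\gamma_k-\gamma_i$.
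\end{itemize}

1. By Lemma~\ref{lem:order}, an element of $[\bx_j,\bx_i]$ is of the form $[u,\nu,a]$. It comes with a path from $1$ to $1$ through $u$ and a path from $w_i$ to $w_j$ through $a$, of total weight $\gamma_j-\gamma_i$. By $(*)$ the first path has weight zero, so $u=1$, and the element is some $\bx_k$. The second interval is treated in the same way.

2. By Lemma~\ref{lem:filtration},
$$\htt(\bz)\le\htt(\bz')\le\htt(\bx')+\htt(\by')\le\htt(\bx_i)+\htt(\by_j)\le\htt(\bz)+N.$$
So Lemma~\ref{lem:order} applies to $\bx'\le\bx_i$ and to $\by'\le\by_j$. With Propositions~\ref{prop:product} and~\ref{prop:paths}, it gives
\begin{gather*}
\bx'=[u,\lambda-\gamma_i-\eta_1-\eta_2,a],\qquad\by'=[b,\lambda'+\gamma_j-\eta_4-\eta_5,u'],\\
\bz'=[u,\lambda+\lambda'+\gamma_j-\gamma_i-\eta_1-\dots-\eta_5,u'].
\end{gather*}
Here $\eta_1,\dots,\eta_5$ are the weights of paths from $u$ to $1$, from $w_i$ to $a$, from $a$ to $b$, from $b$ to $w_j$ and from $1$ to $u'$. Lemma~\ref{lem:order} applied to $\bz\le\bz'$ provides paths from $1$ to $u$ and from $u'$ to $1$, of weights $\eta_0$ and $\eta_6$, such that
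$$\eta_0+\dots+\eta_6=\gamma_j-\gamma_i.$$
By $(*)$, $\eta_2+\eta_3+\eta_4=\gamma_j-\gamma_i$, so the other four weights vanish. Hence $u=u'=1$ and $\bz'=\bz$. The description of $\bx'$ and $\by'$ follows from $(*)$.

3. This is a case of Proposition~\ref{prop:product}.
\end{proof}

We now use upper unitriangular matrices indexed by $\{0,\dots,n\}$. Let $E=(E_{ij})$. Given a family $(h_{\by,\bx})$, define $L$ and $M$ by $L_{ij}=h_{\bx_j,\bx_i}$ and $M_{ij}=h_{\by_i,\by_j}$. Given a bar operation, define in the same way $R,S$ from $(r_{\by,\bx})$ and $L',M'$ from the family $(h'_{\by,\bx})$ of \eqref{eq:KL}.

\begin{Corollary}\label{cor:matrix}
For every bar operation we have $\overline E=RES$, $L'=\overline LR$ and $M'=S\overline M$. Hence
\begin{equation}\label{eq:main}
L'EM'=\overline{LEM}.
\end{equation}
Moreover, for $\lambda$ of large enough depth, $R_{ij}$ only depends on the bar operation and on the segment $(\beta_{i+1},\dots,\beta_j)$.
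\end{Corollary}
\begin{proof}
By points 2 and 3 of Proposition~\ref{prop:intervals}, Equation~\eqref{eq:B2} applies to $(\bx_i,\by_j,\bz)$ and reads $\overline E=RES$. By point 1, Equation~\eqref{eq:KL} gives the next two identities.

The matrices $E$ and $S$ do not involve $\lambda$, so $R=\overline ES^{-1}E^{-1}$ does not depend on $\lambda$. By \eqref{eq:lifting}, we may remove the letters of $w_i$ one at a time from the right of both $\bx_i$ and $\bx_j$. This identifies $R_{ij}$ with the corner entry of the matrix $R$ attached to $(\beta_{i+1},\dots,\beta_j)$ and $\lambda-\gamma_i$.
\end{proof}

\subsection{Intervals of length two and three}
Let $L,M$ be any unitriangular matrices with $L_{i,i+1}=M_{i,i+1}=v$. Since $\xi+v=v^{-1}$, Corollary~\ref{cor:E} gives
\begin{align}
(LEM)_{i,i+2}&=v^{-2}+L_{i,i+2}+M_{i,i+2},\label{eq:two}\\
(LEM)_{03}&=v^{-3}-v^{-1}+\varepsilon\xi+v^{-1}(L_{02}+M_{13})+L_{03}+M_{03}.\label{eq:three}
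\end{align}
In the second line we used $\xi^3+2v\xi^2+v^2\xi=v^{-3}-v^{-1}$. Both formulas also apply to $L',M'$.

Fix a bar operation. For a rigid pair we set $\kappa(\beta_1,\beta_2)=[v^0]R_{02}+[v^{-2}]R_{02}$, which is well defined by Corollary~\ref{cor:matrix}.

\begin{Proposition}\label{prop:sumrule}
For every rigid sequence,
\begin{equation}\label{eq:sumtwo}
L_{i,i+2}+M_{i,i+2}=L'_{i,i+2}+M'_{i,i+2}=v^2.
\end{equation}
For a rigid triple and $\lambda,\lambda'$ of large enough depth,
\begin{equation}\label{eq:sumthree}
\mu(\bx_3,\bx_0)+\mu(\by_0,\by_3)=-2+2\varepsilon+\kappa(\beta_1,\beta_2)-\kappa(\beta_2,\beta_3).
\end{equation}
The required depth does not depend on the bar operation.
\end{Proposition}
\begin{proof}
By \eqref{eq:main} and \eqref{eq:two},
$$L'_{i,i+2}+M'_{i,i+2}-v^2=\overline{L_{i,i+2}+M_{i,i+2}-v^2}.$$
The left-hand side lies in $\R[v]$ and the right-hand side in $v^{-1}\R[v^{-1}]$, so both vanish.

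Next we take the coefficient of $v^{-1}$ in the entry $(0,3)$ of \eqref{eq:main}. By \eqref{eq:three},
\begin{equation}\label{eq:coef}
-1+\varepsilon+[v^0](L'_{02}+M'_{13})=-\varepsilon+[v^2](L_{02}+M_{13})+\mu(\bx_3,\bx_0)+\mu(\by_0,\by_3).
\end{equation}
From $L'=\overline LR$ we get $L'_{i,i+2}=\overline{L_{i,i+2}}+1-v^{-2}+R_{i,i+2}$. Adding the coefficients of $v^0$ and $v^{-2}$, and using Corollary~\ref{cor:matrix}, we find
$$[v^0]L'_{i,i+2}-[v^2]L_{i,i+2}=\kappa(\beta_{i+1},\beta_{i+2}).$$
With \eqref{eq:sumtwo}, this gives $[v^0]M'_{13}-[v^2]M_{13}=-1-\kappa(\beta_2,\beta_3)$. Substituting in \eqref{eq:coef} yields \eqref{eq:sumthree}. We only needed $\lambda$, $\lambda-\gamma_1$ and $\lambda'$ to be deep.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Take the four rigid triples of Proposition~\ref{prop:cycle}, and $\lambda,\lambda'$ of large depth. Each triple provides two pairs $\bx_3<\bx_0$ and $\by_0<\by_3$ with length difference three. Add the four identities \eqref{eq:sumthree}. The terms $\kappa(\beta_t,\beta_{t+1})$ cancel, so the eight leading coefficients add up to $-2$ times the number of non-degenerate triples. This number is $2$, $3$ or $4$.
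\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take a non-degenerate rigid triple. By Proposition~\ref{prop:intervals}, no term of the product $C_{\bx_0}C_{\by_3}$ involves an $H_{\bz'}$ with $\bz'>\bz$, and finitely many terms involve $H_\bz$. By unitriangularity, the coefficient of $C_\bz$ is therefore the coefficient of $H_\bz$, which is $(LEM)_{03}$. As $\varepsilon=0$, Formula~\eqref{eq:three} shows that it lies in $v^{-3}-v^{-1}+\R[v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Lemma~\ref{lem:highest} provides a rigid pair. Dividing \eqref{eq:sumtwo} by $v^2$ gives $P_{\bx_2,\bx_0}+P_{\by_0,\by_2}=1$, so the two constant terms cannot both be at least $1$. In finite type the usual involution satisfies (P3) by \cite{KL80}.
\end{proof}

Indecomposability was only used to produce rigid sequences. The three theorems therefore extend to any root datum with a component of the required type.

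We end by showing that the negative coefficients can be exponentially large. Let $\mathrm{Cat}_k=\frac1{2k+1}\binom{2k+1}k$ be the Catalan number.

\begin{Proposition}
Suppose that $I$ contains three indices $1,2,3$ with $a_{ij}\le-2$ for all distinct $i,j\in\{1,2,3\}$. Let $m=2k+1$ be a multiple of $3$. There are six pairs $\by<\bx$ with length difference $m$ such that, for every bar operation, the average of the six numbers $\mu(\by,\bx)$ is $(-1)^k\,\mathrm{Cat}_k$.
\end{Proposition}
\begin{proof}
Take the sequence $(\alpha_1,\alpha_2,\alpha_3,\alpha_1,\dots)$ with $n=m+2$ terms, and $\lambda,\lambda'$ of large depth. There is no braid relation between $s_1,s_2,s_3$, so the sequence is rigid. No segment with more than one term is a palindrome, so none of them has a reflection as its product. Propositions~\ref{prop:paths} and~\ref{prop:rigid} then give $E_{ij}=\xi^{j-i}$ for all $i\le j$.

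Call an upper triangular matrix $B$ periodic if $B_{i+3,j+3}=B_{ij}$ whenever both sides are defined. Periodic matrices form an algebra. It contains $E$, and it contains $R$ by Corollary~\ref{cor:matrix}. It thus contains $S$ and, by the recursion \eqref{eq:KL}, also $L,M,L',M'$.

Since $3$ divides $m$, the linear form $t(B)=B_{0,m}+B_{1,m+1}+B_{2,m+2}$ satisfies $t(BB')=t(B'B)$ on this algebra. By the Baker-Campbell-Hausdorff formula, $t\circ\log$ is additive on unitriangular periodic matrices. We have $t(\log E)=3\xi^m/m$, while $t(\log L')$ and $t(\log M')$ lie in $\R[v]$. The off-diagonal entries of $L$ and $M$ are divisible by $v$, so the coefficient of $v$ in $t(\log L)+t(\log M)$ is
$$\Sigma=\sum_{i=0}^2\big(\mu(\bx_{i+m},\bx_i)+\mu(\by_i,\by_{i+m})\big).$$
Apply $t\circ\log$ to \eqref{eq:main} and take the coefficient of $v^{-1}$. We obtain
$$\Sigma=\frac3m\big([v^{-1}]\xi^m-[v]\xi^m\big)=\frac6m(-1)^k\binom mk=6(-1)^k\,\mathrm{Cat}_k,$$
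as claimed.
\end{proof}

\end{document}
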